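\documentclass[prl,preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Loops Decide Which Material Flow Networks Can Sustain Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Growing oscillations in supply networks have been traced to complex eigenvalues of the input matrix. This criterion rests on a linearization and on identical sectors. We remove both restrictions for the model of Helbing, Witt, L\"ammer, and Brenner and classify all networks. The equilibrium is \textit{linearly} stable for all adaptation parameters if and only if every loop has the same weight in both directions. It is \textit{globally} stable for all parameters if and only if there is no loop. With price-sensitive demand, every network with a loop, even a symmetric one, admits an attracting cycle that coexists with a stable equilibrium. We also prove that fluctuations are always bounded, and we give an explicit sector-by-sector condition for global convergence on every network, which is optimal up to an explicit factor.
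\end{abstract}
\maketitle

Production systems, metabolic pathways, and economies consist of units that adjust their output to their stocks and supply each other through a network. Helbing, Witt, L\"ammer, and Brenner \cite{HWLB} showed that the network alone can turn damped units into growing oscillators, and they located the instability in terms of the eigenvalues of the input matrix. Their linear theory has been developed further \cite{Helb2} and applied to random networks \cite{Anand}, and the same threshold governs second-order consensus \cite{Yu}. Nonlinear oscillations have been studied in other supply models: by bifurcation analysis of a triad \cite{Ritt}, by simulation of firm networks \cite{Dess}, and by degree theory on delayed rings of identical warehouses \cite{Ring}. Stability for all adjustment speeds has been examined for a different, price-setting dynamics \cite{Werning}. To our knowledge, however, the model of Ref.~\cite{HWLB} has no exact structural stability criterion for non-identical sectors and no theory of large disturbances. We will provide both.
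\par
The model describes $m$ sectors with inventories $N_i>0$, output flows $Q_i>0$, and prices $P_i>0$. Without exogenous noise it reads
\begin{eqnarray}
\frac{dN_i}{dt}&=&Q_i-\sum_j a_{ij}Q_j-Y_i^0f_i(P_i)\,,\label{N}\\
\frac{1}{\alpha_iQ_i}\frac{dQ_i}{dt}&=&\frac{1}{P_i}\frac{dP_i}{dt}
=\nu_i\Big(\frac{N_i^0}{N_i}-1\Big)-\frac{\mu_i}{N_i}\frac{dN_i}{dt}\,.\label{P}
\end{eqnarray}
The input matrix $\mathbf A=(a_{ij})$ is non-negative with spectral radius below one, and the final demands $Y_i^0$ are positive. The equilibrium outputs $\mathbf Q^0=(\mathbf 1-\mathbf A)^{-1}\mathbf Y^0$ are then positive. The target inventories $N_i^0$ and the parameters $\alpha_i,\nu_i,\mu_i$ are positive and may all differ between sectors. We write $\hat\nu_i=\alpha_i\nu_i$ and $\hat\mu_i=\alpha_i\mu_i$. Each demand function $f_i$ is non-negative, non-increasing, locally Lipschitz, and smooth near the equilibrium price $P_i^0$, with $f_i(P_i^0)=1$. Systems without a price mechanism correspond to $f_i\equiv1$.
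\par
The $m$ ratios $Q_i/P_i^{\alpha_i}$ are conserved, which explains the $m$ zero eigenvalues found in Ref.~\cite{HWLB}. We fix them at their equilibrium values, and all statements refer to the remaining $2m$ variables $n_i=N_i/N_i^0$ and $p_i=\ln(P_i/P_i^0)$. Set $D_i=Q_i^0/N_i^0$, $b_{ij}=a_{ij}Q_j^0/Q_i^0$, and $s_i=Y_i^0/Q_i^0=1-\sum_jb_{ij}$. Then
\begin{equation}
\dot n_i=D_i\,[h_i(p_i)-U_i]\,,\qquad n_i\dot p_i=\nu_i(1-n_i)-\mu_i\dot n_i\,,\label{red}
\end{equation}
where
\[
h_i(p)=(1-b_{ii})(e^{\alpha_ip}-1)+s_i[1-f_i(P_i^0e^p)]\,,\qquad
U_i=\sum_{j\ne i}b_{ij}(e^{\alpha_jp_j}-1)\,.
\]
The function $h_i$ is strictly increasing, and $U_i$ is the extra demand from other sectors.
\par
For identical sectors, Ref.~\cite{HWLB} finds growing oscillations when
\begin{equation}
\nu/\mu^2>\theta\,(1+\theta^2/\beta^2)\,,\qquad \theta+\mathrm i\beta=C+\alpha D(1-\omega)\,,\label{old}
\end{equation}
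for some eigenvalue $\omega$ of $\mathbf A$, where $C=P^0Y^0|f'(P^0)|/N^0$. The formula is used there as an approximation for non-identical sectors, and it excludes growing oscillations whenever all $\omega$ are real.
\par
Our criteria use the graph instead of the spectrum. A \textit{loop} is a cyclic sequence of $\ell\ge2$ distinct sectors whose weight $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_\ell i_1}$ is positive. We call the network \textit{balanced} if every loop has the same weight as its reversal. This is Kolmogorov's cycle condition \cite{Kelly}, and it holds for symmetric and for loop-free networks. The following five statements are proved in the Appendix.
\par
(I) \textit{For every network and all parameters, each solution exists for all $t\ge0$. Eventually, all $N_i$, $Q_i$, and $P_i$ lie between positive bounds that do not depend on the initial state. If the equilibrium has an eigenvalue with positive real part, almost every solution fluctuates forever within these bounds.}
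\par
(II) \textit{Fix $\mathbf A$, $Y_i^0$, $f_i$, $\alpha_i$, and $N_i^0$. The equilibrium is linearly stable for all $\nu_i,\mu_i>0$ if and only if the network is balanced. Otherwise, some choice of $\nu_i,\mu_i$ produces exponentially growing oscillations.}
\par
Statement (I) proves the saturation of amplitudes described in Ref.~\cite{HWLB}. Statement (II) shows that a real spectrum does not protect non-identical sectors. For example, take a positive symmetric matrix with $m\ge3$ and simple eigenvalues, and increase one off-diagonal entry slightly. The spectrum stays real, but the balance is lost. The sufficiency of balance is a classical energy argument. Its necessity is related to the characterization of determinants without zeros in the upper half-plane \cite{AV}, but here only a quadrant is accessible, and we give a direct proof.
\par
Balance, in turn, offers protection only against small disturbances:
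\par
(III) \textit{Fix $\mathbf A$, $Y_i^0$, $f_i$, and $\alpha_i$. The equilibrium is globally asymptotically stable for all $\nu_i,\mu_i,N_i^0>0$ if and only if the network has no loop. In a balanced network with a loop, there are parameters and a solution for which some sectors perform a non-constant periodic motion.}
\par
(IV) \textit{Fix $\mathbf A$, $Y_i^0$, and $f_i$ with $f_i'(P_i^0)<0$ for all $i$. If the network has a loop, there is a non-empty open set of parameters $(\alpha_i,\nu_i,\mu_i,N_i^0)$ for which an exponentially attracting limit cycle coexists with the exponentially stable equilibrium.}
\par
The periodic solutions in (III) occur even where Eq.~(\ref{old}) is exact. Two sectors without a price mechanism, with $a_{12}=a_{21}=1/2$, $a_{11}=a_{22}=0$, and $Y_1^0\ne Y_2^0$, have such a solution with sector-independent $D_i\hat\nu_i$ and $D_i\hat\mu_i$. By (IV), a single large shock can start a permanent business cycle in an economy that absorbs all small shocks. Such ``corridor stability'' is known from models with financial feedback \cite{Semmler}. Here it needs only a loop of deliveries.
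\par
The mechanism is visible in the function $E_i=\nu_i(n_i-1-\ln n_i)+D_i\int_0^{p_i}h_i(p)\,dp$, which is of Lotka--Volterra type. Equation~(\ref{red}) gives the energy balance
\begin{equation}
\dot E_i=D_iU_i\,\dot p_i-\mu_i\,\dot n_i^2/n_i\,.\label{E}
\end{equation}
Customers act on sector $i$ through their outputs $Q_j$, but they do work on the \textit{logarithm} of $Q_i$. In a balanced network, a suitably weighted sum of this work over a closed path cancels at second order in the amplitude. At third order it does not. What remains is a curl force \cite{Berry}, which pumps energy through the second harmonic.
\par
Since loops can rarely be avoided, one also needs a quantitative guarantee:
\par
(V) \textit{Suppose that $\hat\mu_i=\hat\mu$ for all $i$, while all other parameters are arbitrary. The equilibrium is globally asymptotically stable on every network if}
\begin{equation}
\frac{\hat\nu_i}{\hat\mu^2}\le\frac{1}{1+2\hat\mu}\,\frac{Y_i^0}{N_i^0}\qquad\mbox{\textit{for all }}i\,.\label{crit}
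\end{equation}
\textit{For no value of $\hat\mu$ can the factor $1/(1+2\hat\mu)$ be replaced by a number larger than one.}
\par
Each sector can check (\ref{crit}) from its own data. The condition does not depend on the size of the network, and it becomes sharp as $\hat\mu\to0$.
\par
In summary, there are exactly three classes of supply networks. \textit{Loop-free networks always converge. Balanced networks with loops always damp small disturbances, but can sustain oscillations of finite amplitude. Unbalanced networks can amplify arbitrarily small disturbances.} Our constructions use weak damping and specially chosen parameters, so they do not tell how common coexisting cycles are in empirical networks. It also remains open whether the cycles can always be made attracting when the $\alpha_i$ are prescribed, and whether the factor $1+2\hat\mu$ in (\ref{crit}) can be removed.

\section{Appendix: Mathematical Supplement}

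{\em Conventions:}
Replacing $P_i$ by $P_i^{\alpha_i}$ turns $(\alpha_i,\nu_i,\mu_i)$ into $(1,\hat\nu_i,\hat\mu_i)$ and preserves the assumptions on $f_i$. Except in the proof of (IV), we therefore take $\alpha_i=1$. With $R_i=e^{p_i}=Q_i/Q_i^0$, we have
\begin{equation}
\dot n_i/D_i=\sum_jb_{ij}(R_i-R_j)+s_i(R_i-f_i)\,,\label{flow}
\end{equation}
where $f_i\le1$ for $R_i\ge1$ and $f_i\ge1$ for $R_i\le1$. At an equilibrium, all $n_i=1$. Evaluating (\ref{flow}) at the largest and at the smallest $R_i$ then gives $R_i=1$ for all $i$, so the equilibrium is unique. For $k_i=\nu_i/\mu_i$, $W_i=R_i^{1/\mu_i}$, and $G_i=n_iW_i$, the second equation in (\ref{red}) becomes linear:
\begin{equation}
\dot G_i=k_i(W_i-G_i)\,.\label{filter}
\end{equation}
A \textit{component} is a strongly connected component of the network. We order the components so that each receives demand only from itself and from earlier ones.
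\par
{\em Bounded fluctuations (I):}
Each bound below holds on the maximal interval of existence with a constant depending on the initial state. Together, the bounds confine the solution to a compact set, so it exists for all $t\ge0$. The same steps then give eventual bounds with constants independent of the initial state.

(i) Let $\bar R=1+\max_ik_i/(D_is_i)$. If $R_i=\max_jR_j\ge\bar R$, then (\ref{flow}) gives $\dot n_i\ge D_is_i(R_i-1)\ge k_i$, and hence $\dot p_i\le-\nu_i$. Thus all $R_i$ are bounded above. By (\ref{filter}), so are all $G_i$.

(ii) Call a maximal time interval with $R_i\le s_i/2$ a slump. During a slump, $\dot n_i\le D_i(R_i-s_i)\le-D_is_i/2$, and therefore $\dot p_i\ge-\nu_i$. Outside slumps, $n_i\le G_i(2/s_i)^{1/\mu_i}$. Hence $n_i$ is bounded above.

(iii) A slump lasts at most $2/(D_is_i)$ times the value of $n_i$ at its start. Since $\dot p_i\ge-\nu_i$ throughout, $R_i$ is bounded away from zero. By (\ref{filter}), so are $G_i$ and $n_i=G_i/W_i$.

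If an eigenvalue has positive real part, every solution converging to the equilibrium eventually lies in a local center-stable manifold of positive codimension. Such solutions form a null set, and there is no other equilibrium to converge to. This proves (I).

It follows that the system has a compact global attractor. This attractor is Lyapunov stable and consists of the solutions that stay in a compact set for all $t\in\mathbb R$ \cite{Hale}. To prove global asymptotic stability, it therefore suffices to show that every such \textit{complete} solution is the equilibrium.
\par
{\em Linear stability (II):}
Let $K_{ii}=h_i'(0)$ and $K_{ij}=-b_{ij}$ for $j\ne i$. The matrix $\mathbf K$ has positive row sums, so it is strictly diagonally dominant and has positive principal minors. A number $\lambda$ with $\mathrm{Re}\,\lambda\ge0$ is an eigenvalue of the linearization of (\ref{red}) exactly if
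\begin{equation}
\det[\mathbf K+\mathrm{diag}(Z_i)]=0\,,\qquad Z_i=\frac{\lambda^2}{D_i(\nu_i+\mu_i\lambda)}\,.\label{char}
\end{equation}
In particular, $\lambda\ne0$. The determinant factorizes over the components.

Suppose that the network is balanced. The matrices $(a_{ij})$ and $(b_{ij})$ have the same loop weights. By Kolmogorov's criterion \cite{Kelly}, each component therefore carries numbers $w_i>0$ for which $w_{ij}=w_ib_{ij}$ is symmetric. On this component, $(w_iK_{ij})$ is positive definite. A null vector $\mathbf v$ in (\ref{char}) would satisfy
\[
\frac1\lambda\sum_{i,j}w_iK_{ij}\bar v_iv_j+\sum_i\frac{w_i|v_i|^2}{D_i(\mu_i+\nu_i/\lambda)}=0\,.
\]
The first term has non-negative real part and the second has positive real part. This contradiction proves stability.

Now suppose that the network is unbalanced, and let $1,\dots,\ell$ be a shortest unbalanced loop. Then $\ell\ge3$, and the loop has no chord. Indeed, a chord in one direction would close a shorter, hence balanced, loop, and so would be present in both directions. It would then split our loop into two balanced loops, and multiplying their two balance equations would show that our loop is balanced.

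Put $\pi_+=b_{12}\cdots b_{\ell-1,\ell}$ and $\pi_-=b_{21}\cdots b_{\ell,\ell-1}$, with the orientation chosen so that $\pi_+b_{\ell1}>\pi_-b_{1\ell}$. We first find a zero of the determinant in (\ref{char}) with all $Z_i$ in the quadrant $\mathcal Q=\{\mathrm{Re}\,Z<0<\mathrm{Im}\,Z\}$.

Consider only the loop sectors, and take $Z_2<0$ and $Z_3=\dots=Z_{\ell-1}=0$. The block on $\{2,\dots,\ell-1\}$ has determinant $\Delta=\Delta_0+Z_2\Delta_1$. Here $\Delta_0,\Delta_1>0$ are principal minors of $\mathbf K$, with $\Delta_1=1$ if $\ell=3$. Hence $\Delta$ can take any negative value. The Schur complement on $\{1,\ell\}$ is
\[
\begin{pmatrix}Z_1+d_1&-(b_{1\ell}+\pi_+/\Delta)\\-(b_{\ell1}+\pi_-/\Delta)&Z_\ell+d_\ell\end{pmatrix},
\]
with $d_\ell$ real and $d_1=K_{11}-b_{12}b_{21}\Delta_1/\Delta>0$. Choose $\Delta<0$ with $\pi_-/b_{\ell1}<|\Delta|<\pi_+/b_{1\ell}$, where the upper bound is infinite if $b_{1\ell}=0$. The product of the off-diagonal entries is then a negative number $-g$. The determinant vanishes for
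\[
Z_1=-d_1+\delta e^{\mathrm i\pi/4}\,,\qquad Z_\ell=-d_\ell+(g/\delta)e^{3\mathrm i\pi/4}\,,
\]
and both numbers lie in $\mathcal Q$ for small $\delta>0$.

The determinant is affine in $Z_1$ with non-zero slope. We can therefore move $Z_2,\dots,Z_{\ell-1}$ slightly into $\mathcal Q$ and give all sectors outside the loop very large values $Z_j\in\mathcal Q$, while keeping a root $Z_1\in\mathcal Q$ of the full determinant. Finally, solve $\nu_i+\mu_i\lambda=\lambda^2/(D_iZ_i)$ for real $\nu_i,\mu_i$. The solutions are positive at $\lambda=\mathrm i$, because $Z_i\in\mathcal Q$. They remain positive at a nearby $\lambda$ with $\mathrm{Re}\,\lambda>0$, which is then an eigenvalue.
\par
{\em Convergence without loops (III):}
Here every component is a single sector. Take a complete solution, and suppose inductively that all sectors before $i$ are at equilibrium for all times. Then $U_i=0$, and (\ref{E}) gives $\dot E_i\le0$. The only invariant subset of $\{\dot n_i=0\}$ is the point $(n_i,p_i)=(1,0)$. By LaSalle's principle, the sector tends to this point as $t\to-\infty$. Since $E_i$ is positive definite and non-increasing, $E_i\equiv0$.
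\par
{\em Periodic solutions in balanced networks (III):}
Unbalanced networks are not always globally stable, by (II). It remains to treat a balanced network that has a component with at least two sectors. We start all earlier components at equilibrium, where they remain, and restrict $\mathbf K$ and all sums to the chosen component.

For a positive diagonal matrix $\mathbf V$, the eigenvalues of $\mathbf{VK}$ are positive. Since $\mathbf K^{-1}$ has positive entries, the smallest eigenvalue $\Lambda$ is simple and has a positive eigenvector $\mathbf v$. We need two properties:

(a) $\mathbf v$ is not a constant vector;

(b) none of $4\Lambda,9\Lambda,16\Lambda,\dots$ is an eigenvalue.

Both hold for almost every $\mathbf V$. Property (a) fails only on a ray. For each integer $k\ge2$, the function $\det(\mathbf{VK}-k^2\Lambda\mathbf 1)$ is analytic in $\mathbf V$. It does not vanish identically, because for $\mathbf V=\mathrm{diag}(1,t,\dots,t)$ and $t\to\infty$, interlacing shows that $\Lambda\le K_{11}$ while all other eigenvalues diverge. Fix such a $\mathbf V$, scaled so that $\Lambda=1$.

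For numbers $\chi_i>0$ to be chosen below, set
\[
D_i=\chi_i/\epsilon,\quad \nu_i=V_i/D_i,\quad \mu_i=M/D_i,\quad n_i=1+\chi_iu_i,\quad p_i=\epsilon x_i\,.
\]
Equation (\ref{red}) becomes
\begin{equation}
\dot u_i=\frac1\epsilon\Big[h_i(\epsilon x_i)-\sum_{j\ne i}b_{ij}(e^{\epsilon x_j}-1)\Big]\,,\qquad
\dot x_i=-\frac{V_iu_i+M\dot u_i}{1+\chi_iu_i}\,.\label{scaled}
\end{equation}
This system is smooth near $\epsilon=0$ and is defined for either sign of $M$. Its linearization is $\mathbf K^{-1}\ddot{\mathbf u}+M\dot{\mathbf u}+\mathbf{Vu}=0$. At $M=0$, the pair $\pm\mathrm i$ is simple, and by (b) no other eigenvalue lies in $\mathrm i\mathbb Z$. The pair crosses the imaginary axis with speed
\[
\frac{d\lambda}{dM}=-\frac{\langle\mathbf u,\mathbf u\rangle}{2\langle\mathbf u,\mathbf K^{-1}\mathbf u\rangle}\ne0\,,
\]
where $\mathbf u=\mathbf{Kv}$ and the scalar product has the weights $w_i$. Under these conditions, Hopf's theorem \cite{CR} gives periodic solutions of small amplitude $\rho$ at $M=M(\rho,\epsilon)$, depending smoothly on $\rho$ and $\epsilon$. We must show that $M$ can be positive.

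Integrate $\sum_iw_i\dot u_i\dot x_i$ over a period, once with each equation in (\ref{scaled}). This yields
\begin{equation}
M\sum_iw_i\oint\frac{\dot u_i^2\,dt}{1+\chi_iu_i}
=\sum_{i\ne j}w_{ij}\oint\frac{e^{\epsilon x_j}-1}{\epsilon}\,dx_i
=\frac\epsilon2\sum_{i\ne j}w_{ij}\oint x_j^2\,dx_i+O(\epsilon^2)\,,\label{work}
\end{equation}
since the terms $w_{ij}\oint x_j\,dx_i$ cancel in pairs. In particular, $M(\rho,0)=0$.

At $\epsilon=0$, the system is thus $\dot{\mathbf u}=\mathbf{Kx}$, $\dot x_i=-V_iu_i+V_i\chi_iu_i^2+\dots$. In terms of the phase $\tau$, its periodic solution has $u_i=\rho(v_i/V_i)\cos\tau+O(\rho^2)$ and
\[
\mathbf x=-\rho\,\mathbf v\sin\tau+\rho^2\,\mathbf r\sin2\tau+O(\rho^3)\,,\qquad
[(4-\mathbf{VK})\mathbf r]_i=\chi_iv_i^2/V_i\,.
\]
Consequently, $\oint x_j^2\,dx_i=\pi\rho^4v_j(v_ir_j-v_jr_i)+O(\rho^5)$.

We now prescribe $r_i=v_i+\delta v_i^2$ and use the equation for $\mathbf r$ to define $\chi_i$. For $\delta=0$ it gives $\chi_i=3V_i/v_i$, so all $\chi_i$ are positive for small $\delta>0$. The symmetry of $w_{ij}$ gives
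\[
\sum_{i\ne j}w_{ij}\oint x_j^2\,dx_i=\frac{\pi\delta\rho^4}{2}\sum_{i\ne j}w_{ij}v_iv_j(v_i-v_j)^2+O(\rho^5)\,.
\]
By (a) and connectedness, this is positive for small $\rho>0$. Fixing such a $\rho$ and taking $\epsilon>0$ small, we obtain $M>0$ from (\ref{work}). All parameters are then positive, which proves (III).

In the two-sector example of the main text, $\mathbf V$ can be a multiple of the identity. Property (a) holds because $s_1\ne s_2$, and (b) holds because the eigenvalues of $\mathbf K$ are $1/2$ and $3/2$. Thus $D_i\hat\nu_i=V$ and $D_i\hat\mu_i=M$ in both sectors.
\par
{\em Attracting cycles (IV):}
We now keep the $\alpha_i$ explicit. Equation (\ref{red}) is smooth at $\alpha_i=0$, and $h_i'(0)>0$ there because $f_i'(P_i^0)<0$. Exponentially stable equilibria and cycles persist under small changes of parameters. It therefore suffices to construct one example in which some $\alpha_i$ vanish.

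Take a shortest loop, labeled so that $b_{21},b_{32},\dots,b_{1\ell}>0$. There are no other links between distinct sectors of this loop. Set $\alpha_2=\eta$, $\alpha_j=1$ for the other loop sectors, and $\alpha_j=0$, $D_j=\nu_j=\mu_j=1$ outside the loop. The outside sectors then act on no other sector. We also set $\mu_1=\eta\sigma$. In steps (i)--(iii) we take $\eta=0$, so that the loop is open.

(i) \textit{The first sector.} Choose $\nu_1=\epsilon$ and $D_1h_1'(0)=1/\epsilon$, and write $n_1=1+u$, $p_1=\epsilon x$. The sector conserves $E_1$ and obeys $\dot u=x+O(\epsilon)$, $\dot x=-u/(1+u)$. Label its closed orbits by $\rho=\max u$, which increases with $E_1$.

At $\epsilon=0$, we have $\ddot u+u=u^2-u^3+\dots$, and $u$ is even in time. We may write $x=\sum_kx_k\sin k\Omega t$ and $x^2=\sum_kX_k\cos k\Omega t$. The Lindstedt expansion gives
\[
\Omega=1-\frac{\rho^2}{24}+O(\rho^3)\,,\quad x_2=\frac{\rho^2}3+O(\rho^3)\,,\quad X_2=-\frac{\rho^2}2+O(\rho^3)\,.
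\]
These functions are analytic in $\rho$. Fix a small $\rho_0>0$ at which $\Omega'<0$ and $x_2X_2<0$, and put $\Omega_*=2\Omega(\rho_0)>1$.

(ii) \textit{The second sector.} Choose $D_2=1/h_2'(0)$, $\nu_2=\Omega_*^2$, and $\mu_2=\epsilon\gamma$ with $\gamma>0$. Put $c=D_2b_{21}$, $p_2=\epsilon cy$, and $n_2=1+\epsilon cz$. Then
\[
\dot z=y-x+O(\epsilon)\,,\qquad \dot y=-\Omega_*^2z+O(\epsilon)\,.
\]
Consider a compact interval $[\rho_1,\rho_2]$ just below $\rho_0$, on which $3/2<\Omega_*/\Omega<2$. For small $\epsilon$, the implicit function theorem gives a periodic response that is smooth in $\rho$ and $\epsilon$. Its two Floquet multipliers are close to $e^{\pm2\pi\mathrm i\Omega_*/\Omega}$, so they form a non-real conjugate pair. Their product is $\exp[-\mu_2D_2\oint h_2'(p_2)\,dt/n_2]<1$. Hence the response is exponentially attracting.

Integrating (\ref{E}) for this sector gives $c\oint(e^{p_1}-1)\,dp_2=\mu_2\oint\dot n_2^2\,dt/n_2$. Expanding the exponential, we find
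\begin{equation}
\oint p_2\,dp_1=-\oint p_1\,dp_2=\epsilon^3c\,\Big(\frac{I}{2}-\gamma J\Big)+O(\epsilon^4)\,.\label{pump}
\end{equation}
The two coefficients are evaluated at $\epsilon=0$, where $\ddot y=\Omega_*^2(x-y)$:
\begin{eqnarray*}
I&=&\oint x^2\,dy=\pi\sum_k\frac{k\,x_kX_k\,\Omega_*^2}{\Omega_*^2-k^2\Omega^2}\,,\\
J&=&\oint(y-x)^2\,dt=\frac\pi\Omega\sum_k\Big(\frac{k^2\Omega^2x_k}{\Omega_*^2-k^2\Omega^2}\Big)^2.
\end{eqnarray*}

(iii) \textit{Resonance.} As $\rho\uparrow\rho_0$, only the terms with $k=2$ are singular, and $\Omega_*^2-4\Omega^2$ tends to zero linearly from below. Since $x_2X_2<0$, the coefficient $I$ tends to $+\infty$ like $(\rho_0-\rho)^{-1}$, whereas $J$ grows like $(\rho_0-\rho)^{-2}$. Thus $I/J$ tends to zero through positive values. We can therefore choose $\rho_1<\rho_2<\rho_0$ and $\gamma>0$ with
\[
(I/J)(\rho_1)>2\gamma>(I/J)(\rho_2)\,.
\]
Now fix $\epsilon>0$ so small that (\ref{pump}) is positive at $\rho_1$ and negative at $\rho_2$.

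(iv) \textit{Closing the loop.} For $3\le j\le\ell$, divide the variables $n_j-1$ and $p_j$ by $\eta$. The equations remain smooth at $\eta=0$, where these sectors form a stable linear chain driven by $p_2$. Choose $D_jh_j'(0)\nu_j=\kappa^2$ and $D_jh_j'(0)\mu_j=2\kappa$. Up to a positive constant independent of $\kappa$, the chain has the transfer function
\[
T(\lambda)=\Big[\frac{\kappa^2+2\kappa\lambda}{(\lambda+\kappa)^2}\Big]^{\ell-2}.
\]
Along its periodic response, $U_1=\eta B\,T[p_2]+O(\eta^2)$ with a constant $B>0$. This also holds for $\ell=2$, where $T=1$. By (\ref{E}), the energy gain of the first sector per period is
\begin{equation}
\eta\,[\Gamma(\rho)-\sigma F(\rho)]+O(\eta^2)\,,\quad
\Gamma=D_1B\oint T[p_2]\,dp_1\,,\quad F=\oint\frac{\dot n_1^2}{n_1}\,dt>0\,.\label{gain}
\end{equation}

As $\kappa\to\infty$, $T$ tends to one boundedly on the imaginary axis, so $T[p_2]\to p_2$ in mean square. Fix $\kappa$ so large that $\Gamma(\rho_1)>0>\Gamma(\rho_2)$. By Sard's theorem, $\Gamma/F$ has a regular value $\sigma$ between $0$ and $(\Gamma/F)(\rho_1)$. Then $\Gamma-\sigma F$ has a zero $\rho_*\in(\rho_1,\rho_2)$ with negative derivative.

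Consider the return map of the loop sectors to the section $\{p_1=0,\ n_1>1\}$. At $\eta=0$, it has a curve of fixed points labeled by $\rho$, with all transverse multipliers inside the unit circle. For small $\eta$, solve the transverse fixed-point equations by the implicit function theorem. The remaining equation, divided by $\eta$, is $\Gamma-\sigma F+O(\eta)=0$, and it has a solution near $\rho_*$. The transverse multipliers of this fixed point stay inside the unit circle. The last multiplier is $1+\eta\,d(\Gamma-\sigma F)/dE_1+o(\eta)$, which is below one for small $\eta>0$. The loop therefore has an exponentially attracting cycle.

(v) \textit{The equilibrium and the other sectors.} At $\eta=0$, the only eigenvalues of the loop with non-negative real part are the pair $\pm\mathrm i$ of the first sector. The transfer function of the second sector is a positive multiple of
\[
T_2(\lambda)=\frac{\Omega_*^2+\epsilon\gamma\lambda}{\lambda^2+\epsilon\gamma\lambda+\Omega_*^2}\,.
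\]
The critical pair obeys $\lambda^2+(1+\eta\sigma\lambda/\epsilon)(1-\eta B'T_2T)=O(\eta^2)$ with a constant $B'>0$. Hence
\[
2\,\mathrm{Re}\,\lambda=\eta\,\big\{-\sigma/\epsilon+B'\,\mathrm{Im}[T_2(\mathrm i)T(\mathrm i)]\big\}+O(\eta^2)\,.
\]
Since $\mathrm{Im}\,T_2(\mathrm i)<0$, this is negative for small $\eta>0$, provided that $\kappa$ was chosen large enough.

Each sector outside the loop has an exponentially stable equilibrium and receives a periodic forcing of size $O(\epsilon)+O(\eta)$. For small $\epsilon$ and $\eta$, it has an exponentially attracting periodic response. As these sectors do not feed back, the equilibrium and the cycle of the whole network are both exponentially stable. This proves (IV).
\par
{\em Explicit global criterion (V):}
We return to $\alpha_i=1$, with $\mu_i=\mu=\hat\mu$. Define
\[
S_i=\frac{n_i}2(W_i-1)^2+\frac12(G_i-1)^2\,,\qquad \psi(R)=\frac{R^{2/\mu}-1}2\,.
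\]
Using $n_i\dot W_i=\dot G_i-W_i\dot n_i$ and (\ref{filter}), we obtain the identity
\begin{equation}
\dot S_i=-\psi(R_i)\,\dot n_i+k_i\big[(W_i-1)^2-(G_i-1)^2\big]\,.\label{S}
\end{equation}

Take a complete solution, and suppose inductively that all components before a given one are at equilibrium. On the given component, choose stationary weights $\pi_i>0$ with $\sum_i\pi_ib_{ij}=\pi_j\sum_ib_{ji}$, and put $L=\sum_i\pi_iS_i/D_i$. This way of weighting local Lyapunov functions is standard \cite{LiShuai}. If $\Psi'=\psi$, then $\Psi$ is convex, so
\[
\psi(R_i)(R_j-R_i)\le\Psi(R_j)-\Psi(R_i)\,.
\]
Insert (\ref{flow}) into (\ref{S}). For links within the component, these upper bounds cancel in the weighted sum. Links to earlier components contribute $-b_{ij}\psi(R_i)(R_i-1)\le0$. Moreover, $\psi(R_i)(1-f_i)\ge0$. Hence
\begin{equation}
\dot L\le-\sum_i\pi_i\Big\{s_i\psi(R_i)(R_i-1)-\frac{k_i}{D_i}(W_i-1)^2+\frac{k_i}{D_i}(G_i-1)^2\Big\}\,.\label{L}
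\end{equation}

For $R=W^\mu$ and $t=|\ln W|>0$, we have $|R-1|\ge1-e^{-\mu t}>\mu t/(1+\mu t)$ and $2\tanh(t/2)\le\min(t,2)$. Therefore
\[
\frac{\psi(R)(R-1)}{(W-1)^2}=\frac{|R-1|}{2\tanh(t/2)}>\frac{\mu t}{(1+\mu t)\min(t,2)}\ge\frac{\mu}{1+2\mu}\,.
\]
Condition (\ref{crit}) says precisely that $k_i/D_i\le s_i\mu/(1+2\mu)$. By (\ref{L}), $\dot L<0$ except at the equilibrium of the component. The complete solution thus tends to this equilibrium as $t\to-\infty$. Since $L$ is positive definite and non-increasing, $L\equiv0$, which completes the induction.

For optimality, take a directed ring of $m$ identical sectors with $f_i\equiv1$, $Q_i^0=N_i^0=1$, link weights $1-s$, and $Y_i^0=s=m^{-3/2}$. Equation (\ref{old}) is exact for this ring. The eigenvalue $\omega=(1-s)e^{2\pi\mathrm i/m}$ gives $\theta=s[1+O(m^{-1/2})]$ and $\theta/\beta=O(m^{-1/2})$. The equilibrium is therefore linearly unstable once $\hat\nu/\hat\mu^2>[1+O(m^{-1/2})]\,Y_i^0/N_i^0$. Letting $m\to\infty$ excludes every factor larger than one in (\ref{crit}).

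\end{document}
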